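\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[theor]{Remark}
\numberwithin{equation}{section}

\newcommand{\ms}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Hyp}{{\mathbb H}}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\kiss}{Kiss}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}

\title[Kissing numbers and the number of cusps]{Kissing numbers of hyperbolic surfaces\\ and their sharp growth in the number of cusps}
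\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a complete finite area hyperbolic surface of genus $g\geq1$ with $n$ cusps has at most $\frac72n+Cg^2/\log(g+1)$ systoles. The coefficient $\frac72$ is optimal in every positive genus, and for $n\geq g\geq2$ the maximal number of systoles is $\frac72n+O(g)$. In large genus one can take $C=18$, and $C=14.73$ for closed surfaces, which improves the known linear programming bound.
\end{abstract}
\maketitle

\section{Introduction}

The kissing number of a Euclidean lattice counts its shortest vectors, and hence the shortest closed geodesics of a flat torus up to homotopy. Its hyperbolic counterpart, introduced by Schmutz Schaller, is the number $\kiss(S)$ of \emph{systoles}, or shortest unoriented closed geodesics, of a hyperbolic surface $S$. We are interested in its maximum over the moduli space $\ms_{g,n}$ of complete orientable finite area surfaces of genus $g$ with $n$ cusps.

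Schmutz Schaller \cite{schmutz2} found arithmetic surfaces with at least $g^{4/3-\varepsilon}$ systoles, and conjectured that $\frac43$ is the correct exponent. For closed surfaces, Parlier \cite{parlier} proved an upper bound of order $g^2/\log g$. The best constant so far is due to Fortier Bourque and Petri \cite{FBP}, who applied linear programming to the Selberg trace formula. In large genus, the current version of their paper bounds the number of oriented systoles by $30.608\,g^2/(\log g+1.2045)$, so their constant is $15.304$ in our convention. The exponent $\frac53$ was recently announced in \cite{BM}, but the proof uses an eigenvalue estimate which fails for surfaces with large systole (see Remark \ref{rmk:BM}).

For surfaces with cusps and $g\geq1$, Fanoni and Parlier \cite{FP} proved
$$\kiss(S)\leq 2\cdot10^4\,(g+n)\frac{g}{\log(g+1)}.$$
In genus one, J\"org \cite{jorg} lowered this to $4n+118$, and constructed tori with at least $\frac72n$ systoles for all even $n\geq16$.

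Our main result is the following.

\begin{theor}\label{thm:main}
There is a universal constant $C$ such that every $S\in\ms_{g,n}$ with $g\geq1$ satisfies
$$\kiss(S)\leq\frac72\,n+C\,\frac{g^2}{\log(g+1)}.$$
If $g$ exceeds a universal constant, one can take $C=18$ for all $n$, and $C=14.73$ for $n=0$.
\end{theor}

A bound of order $n+g^2/\log(g+1)$, with large constants, can already be extracted from the estimates of \cite{FP} and \cite{schmutz1}. What is new here is the size of the two coefficients. The first is best possible.

\begin{theor}\label{thm:sharp}
There is a universal constant $C$ such that, for all $n\geq g\geq2$,
$$\frac72\,n-Cg\leq\max_{S\in\ms_{g,n}}\kiss(S)\leq\frac72\,n+Cg.$$
Moreover, every $S\in\ms_{1,n}$ satisfies $\kiss(S)\leq\frac72n+80$.
\end{theor}

Thus J\"org's tori are optimal up to an additive constant. For $n>160$ it also follows that hyperbolic tori cannot match the $4n$ systoles attainable in variable curvature, as suggested in \cite[Section 5]{jorg}.

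The second coefficient comes from two estimates involving the systole length $\sys(S)$. The first extends the classical area bound for closed surfaces. In \cite[Theorem 1.2]{FP} the additive constant is only shown to be less than $8$.

\begin{theor}\label{thm:sys}
As $g\to\infty$, uniformly in $n$, every $S\in\ms_{g,n}$ satisfies
$$\sys(S)\leq2\log g+2\log4+o(1).$$
\end{theor}

\begin{theor}\label{thm:length}
If $S\in\ms_{g,n}$, $g\geq1$, and $\sys(S)=\ell$, then
$$\kiss(S)\leq2n\,\frac{\cosh(\ell/2)}{\sinh(\ell/4)}+\frac{\pi^2}{\ell}\left(\frac4{\sqrt5}\cosh^2(\ell/4)+\cosh(\ell/4)\right)(2g-2+n).$$
\end{theor}

For large $\ell$, the coefficient of $(2g-2+n)e^{\ell/2}/\ell$ in this bound tends to $\pi^2/\sqrt5\approx4.41$. It is $200$ in \cite[Theorem 1.4]{FP}. As in \cite{parlier}, the starting point is that two systoles cannot stay very close to each other. We express this as a packing condition in the space of geodesics, which at small scales reads $|\Delta x\,\Delta y|\geq1$. The optimal density for this planar problem is $1/\sqrt5$ (see Boshernitzan and Delecroix \cite{BD}), and we prove a curved version of that bound.

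We do not improve the order $g^2/\log g$ for surfaces with few cusps, and Schmutz Schaller's conjecture is left open.

Section \ref{sec:length} deals with horoballs and contains the proof of Theorem \ref{thm:sys}. The packing estimate is in Section \ref{sec:inter}. In Section \ref{sec:kiss} we count systoles, construct examples and prove the other three theorems.

\section{Horoballs and lengths of systoles}\label{sec:length}

Throughout, $S=\Gamma\backslash\Hyp$ belongs to $\ms_{g,n}$ with $g\geq1$, and we set
$$\chi=2g-2+n,\qquad\ell=\sys(S),\qquad N=2\cosh(\ell/4),\qquad T=2\cosh(\ell/2)=N^2-2.$$
Thus $\area(S)=2\pi\chi$, and every $\gamma\in\Gamma$ has $|\tr\gamma|=2$ or $|\tr\gamma|\geq T$. The letter $C$ denotes universal constants, which may change from line to line.

Let $x$ be a parabolic fixed point. Its stabilizer has a unique generator conjugate to $z\mapsto z+1$ in $\PSL_2(\R)$. We represent this generator by the matrix
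$$P_x\colon w\mapsto w+\det(v_x,w)\,v_x,$$
where $v_x\in\R^2$ is defined up to sign. Put $\Lambda(x,y)=|\det(v_x,v_y)|$. The horoballs at $x$ and $y$ of area $1$ (modulo their stabilizers) are at signed distance $2\log\Lambda(x,y)$. For $\alpha\in\Gamma$ and $j\in\Z$ we have
\begin{equation}\label{eq:trace}
\tr(\alpha P_x^j)=\tr\alpha+j\det(v_x,\alpha v_x),\qquad|\det(v_x,\alpha v_x)|=\Lambda(x,\alpha x).
\end{equation}
In particular $\tr(P_y^jP_x)=2-j\Lambda(x,y)^2$.

\begin{lemma}\label{lem:disjoint}
If $x\neq y$, then $\Lambda(x,y)\geq N$, with equality exactly when $P_xP_y$ represents a systole.
\end{lemma}

\begin{proof}
Since $P_xP_y$ is not elliptic, $\Lambda(x,y)\geq2$. In case of equality, $\langle P_x,P_y\rangle$ would uniformize a thrice-punctured sphere covering $S$. By area the degree would be one, contradicting $g\geq1$. So $P_xP_y$ is hyperbolic and $\Lambda(x,y)^2-2\geq T$.
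\end{proof}

The horoballs of area $N$ therefore have disjoint interiors. We work with their \emph{lambda lengths} $\lambda(x,y)=\Lambda(x,y)/N\geq1$, and use the following facts \cite{penner} (see also \cite[Theorem 4.7 and Lemma 4.11]{springborn}).
\begin{itemize}
\item The lambda lengths of an ideal quadrilateral satisfy Ptolemy's relation.
\item In an ideal triangle with lambda lengths $a,b,c$, the three horocyclic arcs have total length $h=(a^2+b^2+c^2)/abc$.
\item If $n\geq1$, then $S$ has an ideal \emph{Delaunay triangulation}. The lambda lengths of each of its $2\chi$ triangles satisfy the triangle inequalities. If triangles $(a,b,c)$ and $(a',b',c)$ are adjacent along the side $c$, then
\begin{equation}\label{eq:delaunay}
\frac{a^2+b^2-c^2}{ab}+\frac{a'^2+b'^2-c^2}{a'b'}\geq0.
\end{equation}
\end{itemize}
Fix such a triangulation and let $\eta=1/500$. Call a triangle \emph{regular} if its three lambda lengths are at most $1+\eta$. The first assertion below is Schmutz Schaller's systole bound \cite{schmutz1}. The second is a stable form of it.

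\begin{lemma}\label{lem:stable}
We have $nN\leq6\chi$. If $n\geq1$ and $N\geq6$, then at most $C(g-1)$ triangles are irregular.
\end{lemma}

\begin{proof}
We may assume $n\geq1$. Let $1\leq a\leq b\leq c\leq a+b$. The function $h$ is strictly convex in $c$, and its values at $c=b$ and at $c=a+b$ are
$$\frac a{b^2}+\frac2a\leq2+\frac1{b^2}\qquad\text{and}\qquad\frac2a+\frac2b-\frac2{a+b}\leq2+\frac2{b(b+1)}.$$
So $h\leq3$, with equality only at $(1,1,1)$ and $(1,1,2)$, and $h\leq\frac73$ if $b\geq2$. The sum of $h$ over all triangles is the total horocycle length $nN$. Hence $nN\leq6\chi$, and if $N\geq6$ then
$$\sum(3-h)=6\chi-nN\leq12(g-1).$$

Call a triangle \emph{flat} if $a,b\leq1+\eta$ and $c\geq2-\eta$. By compactness there is a universal $\varepsilon>0$ such that every triangle with $h>3-\varepsilon$ is regular or flat. By \eqref{eq:delaunay}, two flat triangles cannot be adjacent along their long sides. So the neighbor of a flat triangle across its long side is neither regular nor flat. Every irregular triangle is thus equal or adjacent to one with $h\leq3-\varepsilon$, and there are at most $48(g-1)/\varepsilon$ of them.
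\end{proof}

When $N>6$, the first assertion can be rewritten as
\begin{equation}\label{eq:chi}
\chi\leq\frac{2g-2}{1-6/N}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sys}]
We show that
\begin{equation}\label{eq:area}
\bigl(\cosh(\ell/2)-1\bigr)\Bigl(1-\frac{\ell+4}N\Bigr)\leq\chi.
\end{equation}
This suffices: we may assume $\ell\geq2\log g$, and then \eqref{eq:chi} and \eqref{eq:area} give $e^{\ell/2}\leq(4+o(1))g$.

To prove \eqref{eq:area}, assume $N>\ell+4$. Call a unit tangent vector \emph{good} if the geodesic segment of length $\ell/2$ issuing from it avoids the open horoballs of area $4$. The unit tangent bundle has volume $4\pi^2\chi$ for the measure $dA\,d\theta$. The vectors based in the horoballs have volume $8\pi n$, and the flux of the geodesic flow into the horoballs is $8n$. By Lemma \ref{lem:stable}, the proportion of vectors that are not good is at most
$$\frac{8\pi n+4n\ell}{4\pi^2\chi}\leq\frac{\ell+4}N.$$

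We claim that a segment of length $r<\ell/2$ with good initial vector is determined, among such segments, by its endpoints. Otherwise two of them lift to $[z,w]$ and $[z,\gamma w]$ with $\gamma\neq1$. Since $d(w,\gamma w)<\ell$, the element $\gamma$ is parabolic. Normalize the stabilizer of its fixed point to be the group of integer translations. One of the two segments then has horizontal extent at least $\frac12$. It therefore rises above height $\frac14$, which contradicts goodness.

The map sending a unit vector and a length $r$ to the pair of endpoints in $S\times S$ has Jacobian $\sinh r$. Hence
$$4\pi^2\chi\Bigl(1-\frac{\ell+4}N\Bigr)\int_0^{\ell/2}\sinh r\,dr\leq\area(S)^2=4\pi^2\chi^2,$$
which is \eqref{eq:area}.
\end{proof}

\begin{rmk}\label{rmk:BM}
The bounds of \cite{BM} are deduced from the statement \cite[Theorem 2.2]{BM} that the $k$th Laplace eigenvalue of a closed surface is at most $\frac14+Ck/\area(S)$ for all $k\geq1$. This would give at least $\area(S)/(C\ell^2)$ eigenvalues in $[0,\frac14+\ell^{-2}]$.

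Take a nonzero smooth even function $f\geq0$, supported in $(-1,1)$, with $\widehat f\geq0$. Write the eigenvalues as $\frac14+r_j^2$. In the trace formula for $\widehat f(\ell r)$ no closed geodesic contributes, so
$$\sum_j\widehat f(\ell r_j)=\frac{\area(S)}{4\pi}\int_\R\widehat f(\ell r)\,r\tanh(\pi r)\,dr=O\bigl(\area(S)/\ell^3\bigr).$$
Since $\widehat f\geq\cos(1)\widehat f(0)$ on $[-1,1]\cup i\R$, the interval above contains only $O(\area(S)/\ell^3)$ eigenvalues. The quoted statement thus fails for large $\ell$, and we do not regard the bounds of \cite{BM} as established.
\end{rmk}

\section{Separation and intersection properties of systoles}\label{sec:inter}

Let $\fS(S)$ be the set of systoles of $S$. They are simple curves, and they satisfy the following.

\begin{theor}[{\cite[Theorem 1.3]{FP}}]\label{thm:FP}
Two systoles have at most two intersection points. If they have two, then one of them bounds a disk with exactly two cusps.
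\end{theor}

The goal of this section is to bound the number of systoles that cross a long geodesic. One family has to be set aside. Let $B(S)$ be the set of systoles represented by an element $\alpha\in\Gamma$ such that
\begin{equation}\label{eq:flank}
|\tr\alpha|=|\tr(\alpha P_x)|=T
\end{equation}
for some parabolic fixed point $x$. We then say that the cusp corresponding to $x$ is \emph{flanked}. For example, a cusp which forms a pair of pants with two systoles is flanked.

We identify an oriented geodesic of $\Hyp$ with its pair of endpoints $(x,y)$, and denote by $m$ the invariant measure $dx\,dy/(x-y)^2$. For $p=(x,y)$ and $q=(x',y')$ consider the cross ratio
$$\kappa(p,q)=\frac{(x-x')(y-y')}{(x-y)(x'-y')}.$$
If $\kappa(p,q)<0$, then $p$ and $q$ are disjoint and $\kappa(p,q)=-\sinh^2(d(p,q)/2)$. Let $\gamma_p$ be the matrix of trace $T$ which translates along $p$. Normalizing $p=(0,\infty)$, one checks that
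\begin{equation}\label{eq:cross}
\tr(\gamma_p\gamma_q^{-1})=2+(T^2-4)\,\kappa(p,q).
\end{equation}

\begin{lemma}\label{lem:sep}
If $p\neq q$ are oriented lifts of curves in $\fS(S)\setminus B(S)$, then
\begin{equation}\label{eq:sep}
\kappa(p,q)\geq\frac1{T+2}\qquad\text{or}\qquad\kappa(p,q)\leq-\frac1{T-2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:cross}, we must show that the trace of $\gamma_p\gamma_q^{-1}$ is not $\pm2$. Two axes of a discrete group cannot share exactly one endpoint, so $\kappa(p,q)\neq0$ and the trace is not $2$.

If the trace is $-2$, then after possibly exchanging $p$ and $q$ we have $\gamma_p=-P_x^j\gamma_q$ with $j\geq1$. By \eqref{eq:trace}, the traces of $P_x^i\gamma_q$ for $0\leq i\leq j$ form an arithmetic progression from $T$ to $-T$. The case $j=1$ is excluded by the definition of $B(S)$. If $j\geq2$, all intermediate terms are $\pm2$, so the progression is $T,2,-2,-T$. Then $P_x\gamma_q=P_y^k$ for some $y$ and $k$, and $2-k\Lambda(x,y)^2=-2$. This is impossible, because $\Lambda(x,y)$ is either zero or at least $N>2$.
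\end{proof}

We next need a statement about the Euclidean plane. All squares and rectangles have sides parallel to the axes. Three points form a \emph{wedge} if, after a translation and reflections in the axes, they are
$$o=(0,0),\quad p=(x_1,s_2),\quad q=(x_2,s_1),\qquad0<x_1<x_2,\quad0<s_1<s_2.$$
The \emph{hook} of this wedge is $([0,x_2]\times[0,s_2])\setminus([0,x_1]\times[0,s_1])$. Both notions are preserved by monotone changes of each coordinate. Three points with distinct coordinates form a wedge unless one lies inside the rectangle spanned by the other two.

\begin{lemma}\label{lem:planar}
Let $\cP\subset\R^2$ be finite, with no two points on a horizontal or vertical line. Let $e(\cP)$ be the number of open quadrants, based at points of $\cP$, which contain no point of $\cP$. There is a family of at least $2|\cP|-e(\cP)$ wedges in $\cP$ whose hooks cover almost every point at most twice.
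\end{lemma}

\begin{proof}
Suppose $\cP$ is nonempty and lies in a square $Q$ of side $L$. Let $\cP'$ be the union of the translates of $\cP$ under a generic lattice with very long vectors. Then $\cP'$ still has no two points on a horizontal or vertical line, and $\cP'\setminus\cP$ is at $L^\infty$-distance more than $2L$ from $Q$.

Call a closed square \emph{empty} if its interior misses $\cP'$. The convex hulls of the sets $\Sigma\cap\cP'$, for $\Sigma$ empty, form a cell decomposition of the plane. This is the $L^\infty$ Delaunay decomposition (see \cite{lee} and \cite[Section 2]{gueritaud}). After subdividing quadrilaterals, we obtain a periodic triangulation whose triangles are inscribed in empty squares. The vertices of each triangle form a wedge, as otherwise one of them would be interior to the square.

Let $t$ be a triangle. Each side $f$ of $t$ is the diagonal of a rectangle. Let $R^-_{t,f}$ be the half of this rectangle on the same side of $f$ as $t$, and let $R^+_{t,f}$ be the other half. The bounding rectangle $R_t$ of $t$ is tiled by $t$ and the three $R^+_{t,f}$. So, almost everywhere,
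$$1_{\mathrm{hook}(t)}=2\cdot1_{R_t}-\sum_f\bigl(1_{R^+_{t,f}}+1_{R^-_{t,f}}\bigr)=2\cdot1_t+\sum_f\bigl(1_{R^+_{t,f}}-1_{R^-_{t,f}}\bigr).$$
When we sum over $t$, the two contributions of each edge cancel. Hence the hooks cover almost every point exactly twice.

It remains to count the triangles with vertices in $\cP$. Suppose both quadrants to the right of $p\in\cP$ meet $\cP$. Let $t$ be the triangle at $p$ entered by the horizontal ray going to the right. Then $p$ lies on the left side of an empty square containing $t$. This square has side at most $2L$, since otherwise its interior would contain the part of $Q$ lying in one of the two quadrants. So the vertices of $t$ are in $\cP$. The same holds on the left. The triangle determines both $p$, which is its vertex of middle height, and the direction of the ray. We thus obtain at least $2|\cP|-e(\cP)$ triangles.
\end{proof}

For $L>0$, let $Q_L$ be the set of geodesics $(-e^u,e^v)$ with $0\leq u,v\leq L$. We view it as a square in the coordinates $(u,v)$. Integration gives $m(Q_L)=2\log\cosh(L/2)$, which lies between $L-\log4$ and $L$.

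\begin{lemma}\label{lem:hook}
If the points of a wedge in $Q_L$ pairwise satisfy \eqref{eq:sep}, then its hook has measure at least $\sqrt5/N^2$.
\end{lemma}

\begin{proof}
Move $o$ to the geodesic $(0,\infty)$ by an isometry, and use the coordinates $x$ and $s=1/y$. Change their signs so that the wedge has the form given in the definition. Then, for some $\sigma\in\{\pm1\}$,
$$dm=\frac{dx\,ds}{(1+\sigma xs)^2},\qquad\kappa\bigl((x,s),(x',s')\bigr)=\frac{\sigma(x-x')(s-s')}{(1+\sigma xs)(1+\sigma x's')},$$
and $1+\sigma xs>0$ on the bounding rectangle. The rectangle $[0,x]\times[0,s]$ has measure $\sigma\log(1+\sigma xs)$. Set
$$a=x_1s_2,\quad b=x_2s_1,\quad c=x_1s_1,\quad d=x_2s_2,\quad E=(1+\sigma a)(1+\sigma b).$$
Write $\kappa(p,q)=-\sigma k$ with $k>0$. Then $cd=ab$ and $c+d=a+b+kE$. The measure $\mu$ of the hook therefore satisfies
$$4\sinh^2\frac\mu2=\frac{(d-c)^2}{(1+\sigma c)(1+\sigma d)}=\frac{(a+b+kE)^2-4ab}{E(1+\sigma k)}\geq\frac k{1+\sigma k}\,(kE+2a+2b).$$
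We claim that the two factors on the right are at least $\frac1{T+1}$ and $\frac5{T+1}$ respectively.

If $\sigma=1$, then \eqref{eq:sep} gives $a,b\geq\frac1{T+1}$ and $k\geq\frac1{T-2}$. The claim follows because $E\geq1$.

If $\sigma=-1$, then \eqref{eq:sep} gives $a,b\geq\frac1{T-1}$ and $k\geq\frac1{T+2}$. So $\frac k{1-k}\geq\frac1{T+1}$, and
$$kE+2a+2b\geq\frac{1-a-b}{T+2}+2(a+b)\geq\frac{5(T+1)}{(T+2)(T-1)}\geq\frac5{T+1}.$$

In both cases $2\sinh(\mu/2)\geq\sqrt5/(T+1)$, and hence
$$\mu\geq2\tanh\frac\mu2\geq\frac{\sqrt5}{\sqrt{(T+1)^2+5/4}}\geq\frac{\sqrt5}{T+2}=\frac{\sqrt5}{N^2}.\qedhere$$
\end{proof}

\begin{prop}\label{prop:box}
If the points of a finite set $\cP\subset Q_L$ pairwise satisfy \eqref{eq:sep}, then
$$|\cP|\leq\Bigl(\frac{N^2}{\sqrt5}+\frac N2\Bigr)L+2N^2+3.$$
\end{prop}

\begin{proof}
By \eqref{eq:sep}, no two points share a coordinate. Lemmas \ref{lem:planar} and \ref{lem:hook} give $(2|\cP|-e(\cP))\sqrt5/N^2\leq2L$. So it suffices to prove $e(\cP)\leq NL+4N^2+6$.

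The points with empty upper left quadrant form a chain along which $u$ and $v$ both increase. They are disjoint geodesics crossing a segment of length $L$ of the imaginary axis. By \eqref{eq:sep}, their mutual distances are at least
$$2\arcsinh\frac1{\sqrt{T-2}}\geq\frac2{\sqrt{T-1}}\geq\frac2N.$$
So there are at most $NL/2+1$ of them. The same holds for the lower right quadrant.

For each of the other two quadrants, we get a chain along which $u$ increases and $v$ decreases. Consecutive points span rectangles with disjoint interiors, each of measure $-\log(1-\kappa)\geq1/N^2$. The points of the chain with $u\geq v$ lie in a single region $\{u\geq u_0\geq v\}$, which has measure $\log2$. There are thus at most $N^2+1$ of them, and likewise for $u\leq v$. Adding up the four chains proves the bound on $e(\cP)$.
\end{proof}

\section{Kissing number bounds}\label{sec:kiss}

As in \cite{FP}, we count different types of systoles separately. Besides $B(S)$, we use
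\begin{align*}
A(S)&=\{\alpha\in\fS(S)\mid\alpha\text{ bounds a disk with exactly two cusps}\},\\
X(S)&=\{\alpha\in\fS(S)\mid\alpha\text{ intersects some systole exactly once}\}.
\end{align*}
Curves in $X(S)$ are nonseparating, so they do not belong to $A(S)$. By Theorem \ref{thm:FP}, the systoles outside $A(S)\cup X(S)$ are pairwise disjoint.

\subsection{Bounds on $|A(S)|$ and $|B(S)|$}

The first bound below is \cite[Proposition 4.2]{FP}. The second is a variant of an estimate in \cite[Section 4.2]{FP}.

\begin{lemma}\label{lem:AB}
We have $|A(S)|\leq\frac n2\lfloor N\rfloor$ and $|B(S)|\leq2nT/\sqrt{T-2}$.
\end{lemma}

\begin{proof}
A curve in $A(S)$ is determined by the simple arc joining the two cusps it surrounds. By Lemma \ref{lem:disjoint}, the horoballs of area $N$ are tangent along this arc. Place one of them at height $1$, so that its stabilizer translates by $N$. The horoballs tangent to it have Euclidean diameter $1$ and disjoint interiors, so they fall into at most $\lfloor N\rfloor$ orbits. Each arc has two ends, which gives the first bound.

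Now fix a cusp and normalize $P_x$ to be $z\mapsto z+1$. A matrix $\alpha$ of trace $T$ satisfying \eqref{eq:flank} does not fix $x$, so its lower left entry is $-2T$. Two distinct such matrices $\alpha,\alpha'$ are therefore conjugate by a translation $z\mapsto z+\Delta$, and $\tr(\alpha'\alpha^{-1})=2+4T^2\Delta^2>2$. This trace is at least $T$, so $|\Delta|\geq\sqrt{T-2}/(2T)$. Up to conjugation by powers of $P_x$, there are thus at most $2T/\sqrt{T-2}$ such matrices.
\end{proof}

\subsection{Bounds on $|X(S)|$}

\begin{lemma}\label{lem:X}
If $N\leq6.1$, then $|X(S)|\leq Cg$.
\end{lemma}

\begin{proof}
We use the collar lemma \cite[Chapter 4]{buser}. If $\ell\leq2\arcsinh1$, then $X(S)$ is empty, so assume $\ell>2\arcsinh1$. Let $z$ lie on a lift of a systole $\alpha$. It lies outside the horoballs of area $2$, so the points of its orbit are at least $2\arcsinh1$ apart. Every systole meeting $\alpha$ is represented by an element which moves $z$ by at most $2\ell$. Since $\ell$ is bounded, comparing areas shows that $\alpha$ meets at most $M$ systoles, itself included, for a universal $M$.

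Choose a maximal collection of pairs of systoles such that each pair intersects once and different pairs are disjoint. There are at most $g$ pairs. By maximality, every curve of $X(S)$ meets a systole which meets one of the chosen curves. Hence $|X(S)|\leq2gM^2$.
\end{proof}

In genus one we use the decomposition of \cite[Lemma 4]{jorg}, with a better count in each class.

\begin{lemma}\label{lem:Xtorus}
If $g=1$, then $X(S)=X_1\cup X_2\cup X_3$, where each $X_i$ consists of at most $40$ pairwise disjoint curves.
\end{lemma}

\begin{proof}
Sort the curves of $X(S)$ by their homology class, up to sign, in the closed torus. They pairwise intersect at most once. So curves in the same class are disjoint, curves in different classes intersect once, and there are at most three classes.

Suppose a class has $k\geq3$ curves. They cut $S$ into $k$ annuli, each containing a cusp, and some systole $\beta$ crosses each annulus once. Take two consecutive annuli and cut their union along $\beta$. The result is a disk with at least two cusps, whose boundary is homotopic to a geodesic of length at least $\ell$. This geodesic bounds a pair of pants with the two outer systoles, and the arc of $\beta$ is homotopic to the seam between them. By the hexagon formula, the length $d$ of this arc satisfies
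$$\cosh d\geq\frac{\cosh(\ell/2)+\cosh^2(\ell/2)}{\sinh^2(\ell/2)}=\frac T{T-2}\geq\frac{17}{16},$$
since $N\leq6$ by Lemma \ref{lem:stable}. These $k$ arcs cover $\beta$ twice, so $k\leq8\arccosh(3)/\arccosh(17/16)<41$.
\end{proof}

\subsection{Bounds on disjoint systoles}

If $N<6$, then $|A(S)|\leq\frac52n$, and a family of disjoint systoles has at most $n+3g-3$ elements. At $N=6$ the bound on $|A(S)|$ jumps to $3n$. We show that the bound on disjoint systoles then drops to about $n/2$. To do so we control the two smallest pieces that such systoles could cut off.

\begin{lemma}\label{lem:three}
If $N\geq4$, no systole bounds a disk with exactly three cusps.
\end{lemma}

\begin{proof}
Such a systole is represented by $P_xP_yP_z$ for distinct points $x,y,z$. With $a=\det(v_y,v_z)$, $b=\det(v_z,v_x)$ and $c=\det(v_x,v_y)$, its trace is
$$F=2-a^2-b^2-c^2+abc.$$
Only finitely many values of $\Lambda$ lie below any given bound. So among all triples of distinct points with $|F|=T$ we can choose one minimizing $|a|+|b|+|c|$. Recall that $|a|,|b|,|c|\geq N$.

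If $abc<0$, then $F<2-3N^2<-T$. We may therefore change the signs of the vectors so that $a,b,c>0$, and permute them cyclically so that $b$ is largest. There are three cases.

If $b\geq ac$, then $F\leq2-a^2-c^2<-T$.

If $ac/2<b<ac$, replace $(x,y,z)$ by $(y,P_y^{-1}x,z)$, which has the same product. The new determinants have absolute values $a$, $c$ and $ac-b$, contradicting minimality.

If $b\leq ac/2$, assume by symmetry that $a\leq c$. Since $F$ increases with $b$ on $[c,ac/2]$,
$$F\geq2-a^2+(a-2)c^2\geq2+(a-3)a^2>T.$$
Each case gives a contradiction.
\end{proof}

The next lemma rests on an integrality obstruction. In a regular region lambda lengths are close to integers, whereas a flanked cusp produces one close to $34/3$.

\begin{lemma}\label{lem:flanked}
If $6\leq N\leq6.1$, then at most $C(g-1)$ cusps are flanked.
\end{lemma}

\begin{proof}
Let $\alpha$ and $x$ satisfy \eqref{eq:flank}, and put $y=\alpha x\neq x$. By \eqref{eq:trace},
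\begin{equation}\label{eq:between}
\lambda(x,y)=\frac{2T}N=2N-\frac4N\in[11.33,\,11.55].
\end{equation}
Lift the Delaunay triangulation to $\Hyp$. We claim that some irregular triangle is at most $11$ steps away, in the dual tree, from a triangle with vertex $x$. The triangles within $11$ steps of a given one have $3\cdot2^{11}$ vertices in total, so the claim and Lemma \ref{lem:stable} finish the proof.

Suppose the claim fails. By \eqref{eq:between}, the geodesic from $x$ to $y$ is not an edge. It crosses triangles $t_1,\dots,t_k$ with $k\geq2$, and those of index at most $12$ are regular. Let $p_jq_j$ be the edge between $t_j$ and $t_{j+1}$. For every parabolic point $z$ separated from $x$ by this edge, Ptolemy's relation reads
\begin{equation}\label{eq:ptolemy}
\lambda(x,z)=\frac{\lambda(x,p_j)\lambda(q_j,z)+\lambda(x,q_j)\lambda(p_j,z)}{\lambda(p_j,q_j)}.
\end{equation}

We show by induction on $j\leq\min(k-1,11)$ that $\lambda(x,p_j)$ and $\lambda(x,q_j)$ are within a factor $(1+\eta)^j$ of positive integers $a_j$ and $b_j$ with $a_j+b_j\geq j+1$. For $j=1$ take $a_1=b_1=1$. If $z$ is the third vertex of $t_{j+1}$, then \eqref{eq:ptolemy} shows that $\lambda(x,z)$ is within a factor $(1+\eta)^{j+1}$ of $a_j+b_j$. The next edge joins $z$ to $p_j$ or to $q_j$, which gives the inductive step.

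Note that $(1+\eta)^{12}<1.025$. If $k\leq12$, then $y$ is the third vertex of $t_k$, and so $\lambda(x,y)$ is within a factor $1.025$ of an integer. If $k>12$, apply \eqref{eq:ptolemy} with $j=11$ and $z=y$. All lambda lengths are at least $1$, so $\lambda(x,y)\geq12/1.025$. Both conclusions contradict \eqref{eq:between}, because $11\cdot1.025<11.33$ and $12/1.025>11.55$.
\end{proof}

\begin{prop}\label{prop:AD}
Suppose $N\leq6.1$, and let $\cD\subset\fS(S)\setminus A(S)$ consist of pairwise disjoint curves. Then
$$|A(S)|+|\cD|\leq\frac72\,n+C(g-1).$$
\end{prop}

\begin{proof}
If $N<6$, then $|A(S)|\leq\frac52n$ and $|\cD|\leq n+3g-3$. So suppose $N\geq6$, in which case $|A(S)|\leq3n$. We may assume that $\cD$ is nonempty.

Cut $S$ along $\cD$ into $V$ pieces, where the $i$th piece has genus $g_i$, $b_i\geq1$ boundary curves and $n_i$ cusps. The type $(g_i,b_i,n_i)=(0,1,2)$ is excluded by hypothesis, and the type $(0,1,3)$ by Lemma \ref{lem:three}. Hence $n_i+2b_i+4g_i\geq6$, except for pieces of type $(0,2,1)$, where this sum is $5$. Let $f$ be the number of these exceptions. Each contains a flanked cusp, so $f\leq C(g-1)$. Summing over the pieces gives
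$$n+4|\cD|+4\sum g_i\geq6V-f.$$
Since $V=|\cD|+1-g+\sum g_i$, we obtain $2|\cD|\leq n+f+6(g-1)$.
\end{proof}

\subsection{Surfaces with many systoles}

Our examples contain a long piece of the cylinder used by J\"org \cite[Section 3]{jorg}. We describe them as covers of the modular torus, so that a congruence controls the systole.

\begin{prop}\label{prop:examples}
For all $g\geq2$ and $n\geq0$, some $S\in\ms_{g,n}$ has $\kiss(S)\geq\frac72n-Cg$.
\end{prop}

\begin{proof}
The commutator subgroup $\Gamma'$ of $\PSL_2(\Z)$ uniformizes a torus with one cusp, of width $6$. It is freely generated by
$$W=\begin{pmatrix}3&2\\4&3\end{pmatrix}\quad\text{and}\quad U=\begin{pmatrix}1&1\\1&2\end{pmatrix}.$$
Modulo $6$ we have $W^2\equiv-I$ and $UW\equiv-WU$. So a word whose exponent sums in $(W,U)$ lie in $2\Z\times\{0\}$ is congruent to $\pm I$ modulo $6$. Its trace is then $\pm2$ modulo $36$. If it is hyperbolic, its trace has absolute value at least $34$.

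A finite cover of the modular torus is described by its Schreier graph, with edges labeled $W$ and $U$. Closed geodesics correspond to cyclically reduced closed paths with hyperbolic label. The group $\Gamma'$ has finitely many hyperbolic conjugacy classes with $|\tr|\leq34$. Let $R$ bound their cyclically reduced word lengths.

Let $G_1$ and $G_2$ be the grids $\Z/2\times\Z/k$ and $\Z/(2R+1)\times\Z/s$, where $k,s\geq3Rg$. In both, $W$ adds $(1,0)$ and $U$ adds $(0,1)$. Each describes a torus with one cusp for each square of the grid. In either grid, a closed path of length at most $R$ has exponent sums in $2\Z\times\{0\}$.

It follows that the torus $S_1$ given by $G_1$ has no closed geodesic of trace less than $34$. We exhibit $7k$ of trace $34$. The $k$ cycles labeled $W^2$ give $k$ nonseparating ones. Next, the Farey triangulation of $S_1$ has $6k$ edges, each with $\Lambda=6$. No edge joins a cusp to itself, since \eqref{eq:trace} would then give a two-sided progression of traces with difference $6$. So each edge is surrounded by a separating curve of trace $6^2-2=34$, and different edges give different curves.

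We now join the grids. For $1\leq j\leq g-1$, take the $U$-edge starting at $(0,3Rj)$ in each grid, and exchange the terminal vertices of these two edges. The resulting graph is connected and defines a cover $S$. Each exchange merges four squares into two octagons. So $S$ has
$$n=2k+(2R+1)s-2(g-1)$$
cusps, and by Euler characteristic its genus is $g$.

Consider a closed path of length at most $R$ in the new graph, and cut it at the midpoints of the exchanged edges. Edges with different indices $j$ are more than $R$ apart, so each piece can be read as a closed path in $G_1$ or $G_2$. The exponent sums of the whole path thus lie in $2\Z\times\{0\}$, and $S$ has no closed geodesic of trace less than $34$. At most $Cg$ of the $7k$ paths found in $G_1$ use an exchanged edge. The others give distinct systoles of $S$.

Given $n$, choose $s\in\{3Rg,3Rg+1\}$ with the parity of $n$, and solve for $k$. Then $k\geq n/2-Cg$. The requirement $k\geq3Rg$ holds once $n$ exceeds a universal multiple of $g$. For smaller $n$ the statement is trivial after increasing $C$.
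\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:length}]
Let $K=|\fS(S)\setminus B(S)|$, and let $\mathcal A$ be the set of oriented lifts of these $K$ curves. For a Borel set $Q$ of oriented geodesics, let $\nu(Q)$ be the average of $|\mathcal A\cap hQ|$ over $h\in\Gamma\backslash\PSL_2(\R)$.

Suppose first that $Q$ is the set of geodesics crossing a fixed unit segment from left to right. Then $m(Q)=1$, and $\nu(Q)$ is the expected number of crossings between the $K$ curves and a random unit segment in $S$. By the Crofton formula this number is $2K\ell/(\pi\area(S))$. Thus $\nu$ is a locally finite invariant measure, and by uniqueness
$$\nu=\frac{K\ell}{\pi^2\chi}\,m.$$

By Lemma \ref{lem:sep}, Proposition \ref{prop:box} applies to $h^{-1}\mathcal A\cap Q_L$ for every $h$. Averaging over $h$ gives
$$\frac{K\ell}{\pi^2\chi}(L-\log4)\leq\Bigl(\frac{N^2}{\sqrt5}+\frac N2\Bigr)L+2N^2+3.$$
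Let $L\to\infty$ and add the bound on $|B(S)|$ from Lemma \ref{lem:AB}. We obtain
\begin{equation}\label{eq:final}
\kiss(S)\leq\frac{2nT}{\sqrt{T-2}}+\frac{\pi^2\chi}\ell\Bigl(\frac{N^2}{\sqrt5}+\frac N2\Bigr),
\end{equation}
which is the stated inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The lower bound is Proposition \ref{prop:examples}. For the upper bound, apply Proposition \ref{prop:AD} to $\cD=\fS(S)\setminus(A(S)\cup X(S))$. Together with Lemma \ref{lem:X}, this gives, for all $g\geq1$ and all $n$,
\begin{equation}\label{eq:small}
\kiss(S)\leq\frac72\,n+Cg\qquad\text{if }N\leq6.1.
\end{equation}
If $N>6.1$, then $\chi\leq122g$ by \eqref{eq:chi}. If moreover $n\geq g$, then $N\leq6\chi/n\leq18$, and \eqref{eq:final} gives $\kiss(S)\leq Cg$.

If $g=1$, then $N\leq6$. With the notation of Lemma \ref{lem:Xtorus}, the curves of $\cD=\fS(S)\setminus(A(S)\cup X_2\cup X_3)$ are pairwise disjoint. Proposition \ref{prop:AD} gives $|A(S)|+|\cD|\leq\frac72n$, and $|X_2|+|X_3|\leq80$.
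\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:small} we may assume $N>6.1$, so that $\chi\leq122g$. For bounded $g$, the length $\ell$ is then bounded by \eqref{eq:area}, and $\kiss(S)$ is bounded by \eqref{eq:final}. It remains to treat large $g$.

The first term of \eqref{eq:final} is $O(nN)$, which is $O(g)$ by Lemma \ref{lem:stable}. If $\ell\leq\log g$, the second term is $O(g^{3/2})$. Otherwise \eqref{eq:chi} gives $\chi\leq(2+o(1))g$, and therefore
$$\kiss(S)\leq\Bigl(\frac{2\pi^2}{\sqrt5}+o(1)\Bigr)g\,\frac{e^{\ell/2}}\ell.$$
The function $e^{\ell/2}/\ell$ increases for $\ell\geq2$. So Theorem \ref{thm:sys} yields
$$\kiss(S)\leq\Bigl(\frac{4\pi^2}{\sqrt5}+o(1)\Bigr)\frac{g^2}{\log g},$$
and $4\pi^2/\sqrt5<17.66$.

For closed surfaces of large genus we use instead the bound $\ell<2\log g+2.409$ of Fortier Bourque and Petri \cite{FBP}. The constant becomes $\pi^2e^{1.2045}/\sqrt5<14.73$.
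\end{proof}

\end{document}
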